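\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of nonlinear damping for smooth relaxation shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zumbrun has shown that a pseudodifferential damping estimate of Kreiss type
for a smooth relaxation shock implies the time-integrated nonlinear damping
estimate used in stability proofs, provided the linearized operator has no
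unstable spectrum. We deduce this theorem from one elementary lemma on scalar
functions of time. The solution is never continued beyond its interval of
existence, and the spectral assumption is not needed, which answers a question
of Zumbrun. We add two complements. First, the same lemma and Egorov's theorem
show that damping for the linearized operator alone implies nonlinear damping,
even in the classical differential form. Second, we replace Zumbrun's
three-region construction of symmetrizers at an Airy-type turning point by a
single formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}
This paper concerns damping estimates for smooth planar waves $\bar w(x_1)$, of
any amplitude and in any dimension, of {\it relaxation systems}
\begin{equation}\label{blaw}
\partial_t w+\sum_{j=1}^d\partial_j f_j(w)=r(w),
\end{equation}
written here in conserved variables and in the rest frame of the wave.
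A perturbation $v=w-\bar w$ satisfies
\begin{equation}\label{nonlin}
Pv:=\partial_t v+\sum_{j=1}^d A_j(\bar w+v)\partial_j v+E(x_1)v=f,
\qquad A_j:=df_j,
\end{equation}
with $f$ quadratic in $v$. We shall allow $f$ to be arbitrary. The linearized
operator is $L:=-\sum_jA_j(\bar w)\partial_j-E$.

Since \eqref{nonlin} is quasilinear, an iteration based on bounds for $e^{tL}$
loses derivatives. They are recovered by a {\it damping estimate}
\begin{equation}\label{idamp}
\|v(T)\|_{s}^2\le Ce^{-\eta T}\|v(0)\|_{s}^2
+C\int_0^Te^{-\eta(T-t)}\big(\|v(t)\|^2+\|f(t)\|_{s}^2\big)\,dt,
\qquad \eta>0,
\end{equation}
where $\|\cdot\|_s$ and $\|\cdot\|$ are the norms of $H^s(\R^d)$ and
$L^2(\R^d)$. The classical route \cite{MaZ} combines Kawashima compensators
\cite{SK} with Goodman weights \cite{G} to produce an energy
$\cE(v)\sim\|v\|_s^2$ such that
\begin{equation}\label{damp}
\tfrac{d}{dt}\cE(v)\le-\eta\,\cE(v)+C\big(\|v\|^2+\|f\|_s^2\big).
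\end{equation}
Energies of this kind have been built from high-frequency spectral information
for constant states \cite{Sr} and for certain discontinuous 1-D waves
\cite{FR,RZ}. For noncharacteristic 1-D profiles, B\"arlin \cite{Ba} has
recently given a simple derivation of damping that avoids pseudodifferential
calculus.

For large-amplitude waves in multi-D, the only treatment known to us is that of
Zumbrun \cite{Z}. It replaces \eqref{damp} by a space-time estimate obtained
from Kreiss symmetrizers \cite{K}. The main theorem, \cite[Theorem 7.3]{Z},
states that for hyperbolic systems of constant multiplicity, \eqref{idamp}
holds provided that
\begin{itemize}
\item[(i)] there are symmetrizers yielding the pseudodifferential damping
estimate, recalled in Section \ref{s:cond};
\item[(ii)] $L$ has no spectrum in $\re\lambda>0$;
\item[(iii)] $v$ is small in $H^s([0,T]\times\R^d)$, with $s$ so large that
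this norm controls the Lipschitz norm.
\end{itemize}

The difficulty is one of causality. The space-time estimate applies to
functions that vanish at the final time, and cutting off $v$ near $t=T$ creates
an error as large as the quantity to be estimated. In \cite{Z} this is overcome
by continuing $v$ to all $t>T$. The coefficients are interpolated to those of
$L$, the symmetrizers are shown to persist, and an artificial damping is
inserted. The resulting tail is then controlled by shifting the contour in an
inverse Laplace transform, which is where (ii) enters. Whether (ii) is
necessary is left open in \cite[Remark 7.5]{Z}.

\subsection{Main results}\label{s:results}
Our proof stays inside $[0,T]$. Suppose that $\|v\|_s^2$ is known to grow at
rate at most $\kappa$, and use the space-time estimate with the matching weight
$e^{-\kappa t}$. A cutoff spread over a time $\ell$ then creates a relative
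error of only $O(1/\ell)$, which can be absorbed, and the rate improves to
$\kappa-\eta$ for a fixed $\eta>0$. {\bf See Lemma \ref{keylem}.}
Starting from the textbook hyperbolic energy estimate, finitely many such steps
give \eqref{idamp}. This proves Zumbrun's theorem without (ii), and with (iii)
weakened to smallness in Lipschitz norm. {\bf See Theorem \ref{mainthm}.}
{\it The proof is complete at the end of Section \ref{s:trunc}.}

The closest precedents for this argument are the quantitative proofs of the
Gearhart--Pr\"uss theorem. Helffer and Sj\"ostrand \cite{HS} improve a known
semigroup bound by means of time cutoffs, and iteration of such improvements is
studied there and in \cite{HSV}. Wei \cite{W} uses, for accretive operators,
cutoffs that vanish at both ends. We borrow these ideas. What we add is a form
of them that needs no semigroup and no resolvent, and so admits time-dependent
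coefficients and the lower-order term $\|v\|^2$.

Two further sections, independent of each other, concern hypothesis (i). We
show that it may be replaced by the damping estimate for $L$ alone, however
that estimate is obtained, and that one then has even \eqref{damp}.
{\bf See Theorem \ref{equivthm}.} We also give a short proof of
\cite[Theorem 6.2]{Z}, the turning-point construction by which (i) is verified
for large-amplitude shocks in multi-D. {\bf See Theorem \ref{airythm}.}

\section{Pseudodifferential damping and short-time theory}\label{s:prelim}
We take $f_j$ and $r$ smooth, $\bar w$ smooth and bounded together with its
derivatives, and $s\ge1$ an integer. With the labels of \cite{Z}, we assume for
$\xi\neq0$ and $w$ near the closure of the range of $\bar w$ that the
eigenvalues of $A(w,\xi):=\sum_j\xi_jA_j(w)$ are
\begin{equation}\tag{A2}\label{A2}
\text{real and semisimple,}
\end{equation}
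\begin{equation}\tag{A3}\label{A3}
\text{of constant multiplicity.}
\end{equation}
We consider solutions $v\in C([0,T];H^s)$ of \eqref{nonlin}, with
$f\in L^2(0,T;H^s)$, for which
\[
\delta:=\|v\|_{W^{1,\infty}([0,T]\times\R^d)}
\]
is small. We regard $P$ as a linear operator whose coefficients are fixed by
$v$. Constants never depend on $T$, $v$ or $f$.

\subsection{The damping conditions}\label{s:cond}
The estimate referred to in (i) is \cite[(2.9)]{Z}. It bounds the $H^s$ norm of
a solution of the Laplace--Fourier transformed equation by
$C/(\re\lambda-\gamma_*)$ times the sum of its $L^2$ norm and the $H^s$ norm of
the source, for $\re\lambda>\gamma_*$, where $\gamma_*<0$. We use it only for
$\re\lambda\ge0$. For the time-dependent operator $P$, the frequencies are
symbols of derivatives, and the estimate stands for the weighted inequality
(cf. \cite[\S2.4]{Z}, with $\kappa=2\re\lambda$)
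\begin{equation}\tag{P}\label{P}
\int_0^Te^{-\kappa t}\|u\|_s^2\,dt\le
M\int_0^Te^{-\kappa t}\big(\|Pu\|_s^2+\|u\|^2\big)\,dt,
\qquad\kappa\ge0,
\end{equation}
for $u$ vanishing near $t=0$ and $t=T$. We need \eqref{P} only for
$u=\chi(t)v$ with $\chi\in C_c^\infty(0,T)$.

The symmetrizers in (i) form a family indexed by small $v$
\cite[\S3.2]{Z}. At $v=0$, the estimate they yield reads
\begin{equation}\tag{L}\label{L}
\|u\|_s^2\le M\big(\|(\lambda-L)u\|_s^2+\|u\|^2\big),
\qquad \re\lambda\ge0,\quad u\in H^{s+1}.
\end{equation}
Thus (i) provides both \eqref{P} and \eqref{L}, and the proof in \cite{Z} uses
both. We shall see that either one suffices.

\subsection{Short-time theory}\label{s:short}
Set $\Lambda=(1-\Delta)^{1/2}$, $L_s=\Lambda^sL\Lambda^{-s}$ and
$V_j=A_j(\bar w+v)-A_j(\bar w)$. Then $z=\Lambda^sv$ solves
\begin{equation}\label{zeq}
\partial_tz=L_sz-\sum_jV_j\partial_jz+F,
\qquad F=\Lambda^sf-\sum_j[\Lambda^s,V_j]\partial_jv .
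\end{equation}
The Kato--Ponce inequality \cite{KP},
$\|[\Lambda^s,V]h\|\le C(\|\nabla V\|_{L^\infty}\|h\|_{s-1}
+\|V\|_s\|h\|_{L^\infty})$, and Moser's bound $\|V_j\|_s\le C\|v\|_s$ give
\begin{equation}\label{Fbd}
\|F\|\le\|f\|_s+C\delta\|z\|.
\end{equation}
The operator $L_s-L$ is bounded on $L^2$. Hence \eqref{zeq} is, up to a bounded
term, a hyperbolic system of constant multiplicity with Lipschitz coefficients.
The standard $L^2$ estimate for such systems \cite[Chapter 7]{Me} states that
\[
\|z(t)\|^2\le Ce^{C(t-t_0)}\|z(t_0)\|^2
+C\int_{t_0}^te^{C(t-\tau)}\|F(\tau)\|^2\,d\tau,\qquad t_0\le t.
\]
Put
\begin{equation}\label{yg}
y(t)=\|v(t)\|_s^2,\qquad g(t)=\|v(t)\|^2+\|f(t)\|_s^2.
\end{equation}
By \eqref{Fbd} and Gronwall's inequality, there is $C_0\ge1$ such that for all
sufficiently large $\kappa$,
\begin{equation}\tag{$D_\kappa$}
y(t)\le C_0e^{\kappa(t-t_0)}y(t_0)
+C_0\int_{t_0}^te^{\kappa(t-\tau)}g(\tau)\,d\tau,
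\qquad 0\le t_0\le t\le T.
\end{equation}
To prove \eqref{idamp}, we must obtain $(D_\kappa)$ for some negative $\kappa$.

\section{Truncation to finite time}\label{s:trunc}

\begin{lemma}\label{keylem}
Let $y\ge0$ be continuous and $g\ge0$ integrable on $[0,T]$. Suppose that
$(D_\kappa)$ holds and that, for the same $\kappa$,
\begin{equation}\label{test}
\int_0^Te^{-\kappa\tau}\chi^2y\,d\tau\le
2M\int_0^Te^{-\kappa\tau}\big(\chi'^2y+\chi^2g\big)\,d\tau
\quad\text{for all real }\chi\in C_c^\infty(0,T).
\end{equation}
Then $(D_{\kappa-\eta})$ holds with $\eta=M^{-1/2}$ and a constant depending
only on $C_0$ and $M$.
\end{lemma}

\begin{proof}
By density, \eqref{test} holds for Lipschitz $\chi$ vanishing at $0$ and $T$.
Multiplying $y$ and $g$ by $e^{-\kappa\tau}$, we may take $\kappa=0$.
Restricting to $[t_0,T]$ and translating, we may take $t_0=0$ in the
conclusion. Let $\ell=8MC_0e^{\eta}$. For $t\le\ell+2$ the conclusion follows
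from $(D_0)$, so assume that $b:=t-\ell>2$. Set
\[
Y=\max_{[b,t]}y,\qquad
R=e^{-\eta b}y(0)+\int_0^te^{\eta(\tau-b)}g(\tau)\,d\tau .
\]
Since $t-b=\ell$ is fixed, it suffices to prove $Y\le CR$.

Apply \eqref{test} with
\[
\chi(\tau)=
\begin{cases}
\min\{\tau,1\}\,e^{\eta(\tau-b)/2},&0\le\tau\le b,\\
(t-\tau)/\ell,&b\le\tau\le t,\\
0,&\tau\ge t.
\end{cases}
\]
We have $\int\chi^2g\le R$. On $[0,1]$, $\chi'^2\le Ce^{-\eta b}$, while
$y\le C_0e^{\eta b}R$ by $(D_0)$. On $[1,b]$, $2M\chi'^2=\chi^2/2$, so this
part of the right side is absorbed in the left. On $[b,t]$,
$\chi'^2=\ell^{-2}$. Therefore
\begin{equation}\label{int}
\int_1^b\chi^2y\,d\tau\le CR+\frac{4M}{\ell}\,Y.
\end{equation}
On the other hand, $(D_0)$ gives $Y\le C_0y(\tau)+C_0e^{\eta}R$ for each
$\tau\in[b-1,b]$, and $\chi^2\ge e^{-\eta}$ on this interval. Averaging in
$\tau$ and using \eqref{int}, we find
\[
Y\le C_0e^\eta\Big(\int_1^b\chi^2y\,d\tau+R\Big)
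\le CR+\frac{4MC_0e^\eta}{\ell}\,Y=CR+\frac Y2. \qedhere
\]
\end{proof}

\begin{theorem}[Main theorem]\label{mainthm}
Assume \eqref{A2}--\eqref{A3}. Let $v$ solve \eqref{nonlin} on $[0,T]$ with
$\delta$ sufficiently small, and suppose that \eqref{P} holds. Then
\eqref{idamp} holds with $\eta=M^{-1/2}$ and with $C$ independent of $T$, $v$
and $f$. In particular, \eqref{idamp} holds under hypotheses {\rm(i)} and
{\rm(iii)}, whether or not {\rm(ii)} is satisfied.
\end{theorem}

\begin{proof}
Take $y$ and $g$ as in \eqref{yg}. Since $P(\chi v)=\chi'v+\chi f$, condition
\eqref{P} gives \eqref{test} for every $\kappa\ge0$. By Section \ref{s:short},
$(D_{n\eta})$ holds for some integer $n\ge0$ independent of $T$, $v$ and $f$.
Applying Lemma \ref{keylem} with $\kappa=n\eta,(n-1)\eta,\dots,0$ in turn, we
obtain $(D_{-\eta})$, and hence \eqref{idamp}.
\end{proof}

\begin{remark}[Weights and phase]\label{weightrmk}
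As in \cite[\S7]{Z}, we have written the argument without spatial weight or
phase modulation. Including them affects only the verification of \eqref{Fbd}.

Let hypothesis and conclusion be expressed in the norms $\|\alpha v\|_s$ and
$\|\alpha v\|$, where $\alpha(x)>0$ and $\nabla\log\alpha$ is bounded together
with its derivatives. Put $z=\Lambda^s(\alpha v)$ and replace $L$ by
$\alpha L\alpha^{-1}$, which changes only $E$. Write
$\Lambda^s=\sum_{|\beta|\le s}m_\beta(D)\partial^\beta$ with $m_\beta$ of order
zero. By Calder\'on's commutator estimate, $[m_\beta(D),V_j]\partial_j$ is
$O(\delta)$ on $L^2$. So it is enough to bound
$\partial^\beta(\alpha V_j\partial_jv)-V_j\partial_j\partial^\beta(\alpha v)$,
in which the derivatives of $v$ of order $s+1$ cancel. On a unit cube $I$, the
weight and its derivatives are $O(\inf_I\alpha)$, and Moser's inequalities
bound this expression in $L^2(I)$ by $C\delta(\inf_I\alpha)\|v\|_{H^s(I)}$.
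Squaring and summing over cubes gives the weighted form of \eqref{Fbd}.

A phase $\psi$ as in \cite[(2.1)]{Z} changes the symbol to
$A(w,\xi+\xi_1\nabla_x\psi)+\xi_1\psi_t\,\Id$, which still satisfies
\eqref{A2}--\eqref{A3}. The same bound on cubes then applies if $s>d/2+1$ and
$\nabla_{t,x}\psi$ is $O(\delta)$ in $W^{1,\infty}$ and, at each time, in each
$H^s(I)$.
\end{remark}

\section{Nonlinear equivalence without Kreiss symmetrizers}\label{s:equiv}
We next show that no hypothesis on the perturbed operator $P$ is needed.

\begin{theorem}\label{equivthm}
Assume \eqref{A2}--\eqref{A3}. If \eqref{L} holds, then there is an energy
$\cE(v)\sim\|v\|_s^2$ such that every solution of \eqref{nonlin} with $\delta$
sufficiently small satisfies \eqref{damp}, in the sense of distributions, and
hence \eqref{idamp}. Conversely, if \eqref{idamp} holds for all such solutions,
then \eqref{L} holds.
\end{theorem}

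The energy is Lyapunov's time integral of the squared norm, as in Datko
\cite{D}. Such an integral is useful for a quasilinear problem once it is known
to have a symbol, and this is the content of Egorov's theorem.

\subsection{Egorov's theorem}\label{s:egorov}
An operator has {\it order} $\nu$ if it is bounded from $H^{\rho+\nu}$ to
$H^\rho$ for all $\rho$. A symbol homogeneous in $\xi$ is called {\it smooth}
if all its derivatives are bounded on $\R^d\times\{|\xi|=1\}$. Before
quantization, homogeneous symbols are multiplied by a fixed real cutoff
$\zeta(\xi)$, equal to $0$ near the origin and to $1$ for $|\xi|\ge1$.

By \eqref{A2}--\eqref{A3},
$A(w,\xi)=\sum_{k=1}^m\mu_k(w,\xi)\Pi_k(w,\xi)$, with smooth, uniformly
separated real eigenvalues $\mu_k$ and smooth eigenprojections $\Pi_k$. When no
argument is shown, these are evaluated at $w=\bar w(x_1)$. Call a matrix symbol
$S$ {\it block diagonal} if $S=\sum_k\Pi_k^*S\Pi_k$. Let $U(t)=e^{tL_s}$, a
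strongly continuous group on each $H^\rho$, and
\[
Q_0=\sum_k\Op(\Pi_k)^*\Op(\Pi_k)+(1-\zeta(D))^2.
\]
Since $\sum_k\Op(\Pi_k)+1-\zeta(D)=\Id$, the Cauchy--Schwarz inequality gives
$Q_0\ge1/(m+1)$.

The following lemma is a version of Egorov's theorem for systems
\cite{C,BG}. We include a proof, since only the leading order is needed.

\begin{lemma}\label{egorov}
There is a smooth block diagonal symbol $S_t$, homogeneous of degree zero, such
that $U(t)^*Q_0U(t)-\Op(S_t)$ has order $-1$. All bounds are locally uniform in
$t$.
\end{lemma}

\begin{proof}
Modulo order $-1$, $L_s=\Op(-iA+b)$ and $L_s^*=\Op(iA^*+\tilde b)$, with $b$
and $\tilde b$ of degree zero. Let $\tilde Q(t)=\Op(S_t+K_t)$, with $S_t$ block
diagonal of degree $0$ and $K_t$ of degree $-1$. For any matrix $X$,
\begin{equation}\label{blocks}
\Pi_k^*(A^*X-XA)\Pi_l=(\mu_k-\mu_l)\Pi_k^*X\Pi_l .
\end{equation}
Hence $A^*S_t=S_tA$. By the composition formula,
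$\mathcal R:=\partial_t\tilde Q-L_s^*\tilde Q-\tilde QL_s$ therefore has order
$-1$ provided that
\begin{equation}\label{transport}
\partial_tS_t=i(A^*K_t-K_tA)+\cD S_t,\qquad
\cD S:=\partial_\xi A^*\cdot\partial_xS-\partial_\xi S\cdot\partial_xA
+\tilde bS+Sb .
\end{equation}
By \eqref{blocks}, the off-diagonal blocks of \eqref{transport} are satisfied
by
\[
K_t=\sum_{k\ne l}i(\mu_k-\mu_l)^{-1}\Pi_k^*(\cD S_t)\Pi_l,
\]
and $K_t$ does not enter the diagonal blocks. For these, put
$S_t=\sum_k\Pi_k^*X_k(t)\Pi_k$ with unconstrained matrices $X_k$. The identity
$\Pi_k(\partial A)\Pi_k=(\partial\mu_k)\Pi_k$ gives
\[
\Pi_k^*(\cD S_t)\Pi_k=\Pi_k^*\big(H_kX_k+\mathcal B_k(X_1,\dots,X_m)\big)\Pi_k,
\qquad
H_k=\partial_\xi\mu_k\cdot\partial_x-\partial_x\mu_k\cdot\partial_\xi .
\]
Here $\mathcal B_k$ collects the terms in which no derivative falls on an
$X_l$; it is linear, with smooth coefficients of degree zero. It thus suffices
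to solve
\[
\partial_tX_k=H_kX_k+\mathcal B_k(X_1,\dots,X_m),\qquad X_k(0)=\Id.
\]
On functions of degree zero, the $H_k$ act as real vector fields on
$\R^d\times\{|\xi|=1\}$, bounded with all derivatives. Integration along their
flows and Picard iteration give a smooth solution for all $t$. Finally,
\[
\tilde Q(t)-U(t)^*\tilde Q(0)U(t)
=\int_0^tU(t-\tau)^*\mathcal R(\tau)U(t-\tau)\,d\tau
\]
has order $-1$, and so do $\tilde Q(0)-Q_0$ and $\Op(K_t)$.
\end{proof}

\subsection{The nonlinear energy}\label{s:energy}
We recall the basic rules of Bony's paradifferential calculus
\cite[Chapters 5--6]{Me}. Let $p$ and $q$ be homogeneous of degrees $\nu$ and
$\nu'$, smooth in $\xi$ and Lipschitz in $x$. Let $|p|$ bound the
$W^{1,\infty}_x$ norms, on $|\xi|=1$, of $p$ and sufficiently many of its
$\xi$-derivatives. Then:
\begin{itemize}
\item $T_p$ and $T_p^*-T_{p^*}$ have orders $\nu$ and $\nu-1$, with norms
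$O(|p|)$;
\item $T_pT_q-T_{pq}$ has order $\nu+\nu'-1$, with norm $O(|p||q|)$;
\item $V\partial_j-T_{i\xi_jV}$ is bounded on $L^2$, with norm
$O(\|V\|_{W^{1,\infty}})$;
\item $\Op(p)-T_p$ has order $\nu-1$ if $p$ is smooth.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{equivthm}]
{\it Step 1: the linear energy.}
Let $u(t)=e^{tL}u_0$ with $u_0\in H^\infty$. By Plancherel's theorem in $t$,
\eqref{L} gives \eqref{P} for the operator $\partial_t-L$ and the functions
$\chi u$. Iterating Lemma \ref{keylem} as before, we obtain \eqref{idamp} for
$u$, with $f=0$. Since $e^{tL}$ is locally bounded on $L^2$, it follows by
density that
\[
\|U(t)z\|^2\le Ce^{-\eta t}\|z\|^2+C_t\|z\|_{-s}^2,\qquad z\in L^2,
\]
with $C$ independent of $t$. Fix $t_*$ large and set
$Q=\int_0^{t_*}U(t)^*Q_0U(t)\,dt$. Then $Q$ is bounded, self-adjoint and, since
$U$ is a group, coercive. For $z\in H^1$ and some $c>0$,
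\begin{equation}\label{lyap}
2\re\langle QL_sz,z\rangle
=\langle Q_0U(t_*)z,U(t_*)z\rangle-\langle Q_0z,z\rangle
\le-c\|z\|^2+C\|z\|_{-s}^2.
\end{equation}
By Lemma \ref{egorov}, $Q-T_S$ has order $-1$, where $S=\int_0^{t_*}S_t\,dt$ is
block diagonal. Since $Q=Q^*$, we may replace $S$ by its Hermitian part, which
is again block diagonal.

{\it Step 2: adjusting the blocks to $v$.}
Let $A^v$ and $\Pi_k^v$ denote the values at $w=\bar w+v$, and define
\[
\sigma=\sum_k(\Pi_k^v)^*S\,\Pi_k^v-S,\qquad
\Sigma=\tfrac12(T_\sigma+T_\sigma^*),\qquad
\cE(v)=\langle(Q+\Sigma)z,z\rangle,\quad z=\Lambda^sv.
\]
The symbol $\sigma$ is Hermitian and vanishes when $v=0$, so
$|\sigma|=O(\delta)$. Likewise $\partial_t\sigma$ and its $\xi$-derivatives are
$O(\delta)$ in $L^\infty$, which is all that the $L^2$ bound for
$T_{\partial_t\sigma}$ requires. Thus $\Sigma$ and $\partial_t\Sigma$ are
$O(\delta)$ on $L^2$, and $\cE(v)\sim\|v\|_s^2$. By \eqref{zeq},
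\begin{equation}\label{ident}
\tfrac{d}{dt}\cE=2\re\langle QL_sz,z\rangle+2\re\langle Wz,z\rangle
+O\big(\delta\|z\|^2+\|F\|\,\|z\|\big),
\end{equation}
where $W=\Sigma L_s-(Q+\Sigma)\sum_jV_j\partial_j$. By the rules above, $W$
differs from $-iT_h$ by an operator that is $O(\delta)$ on $L^2$, where
\[
h=\sigma A+(S+\sigma)(A^v-A)=(S+\sigma)A^v-SA .
\]
The first expression shows that $|h|=O(\delta)$. The second shows that $h$ is
Hermitian, because $S+\sigma$ and $S$ are Hermitian and block diagonal for
$A^v$ and $A$, respectively. Hence $T_h-T_h^*$ is $O(\delta)$ on $L^2$, and
$\re\langle Wz,z\rangle=O(\delta)\|z\|^2$. Together with \eqref{lyap} and
\eqref{Fbd}, this gives
\[
\tfrac{d}{dt}\cE\le-(c-C\delta)\|v\|_s^2+C\|v\|^2+C\|f\|_s\|v\|_s,
\]
which implies \eqref{damp} for small $\delta$.

To justify the computation for $z\in C([0,T];L^2)$, mollify $z$ in $x$, leaving
the coefficients and $\Sigma$ unchanged. By Friedrichs' lemma, the mollified
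functions solve \eqref{zeq} with sources converging to $F$ in $L^2_{t,x}$, so
the integrated inequality passes to the limit.

{\it Step 3: the converse.}
Fix $T$ with $Ce^{-\eta T}\le1/2$. For $u\in H^\infty$ and $\re\lambda\ge0$,
apply \eqref{idamp} to the real and imaginary parts of $\eps e^{\lambda t}u$,
with $f$ defined by \eqref{nonlin}. Add the two inequalities, divide by
$\eps^2e^{2T\re\lambda}$, and let $\eps\to0$. This gives \eqref{L} for such
$u$, and hence for all $u\in H^{s+1}$ by density.
\end{proof}

\begin{remark}\label{hfrmk}
Suppose that $A_1(\bar w)$ is uniformly invertible. Then \eqref{L} follows from
the high-frequency resolvent bound \cite[(1.3)]{Z}. Indeed, take the Fourier
transform in $x_2,\dots,x_d$. If $\lambda$ or the transverse frequency is
large, the required estimate is that bound. If both are bounded, it follows by
solving the resolvent equation for $\partial_1u$ and differentiating, as
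observed in \cite[Proposition 2.1]{Z}.
\end{remark}

{\bf Conclusion:} For smooth noncharacteristic waves satisfying
\eqref{A2}--\eqref{A3}, the high-frequency resolvent bound implies the
classical estimate \eqref{damp}, with a nonlocal energy. The number and type of
turning points play no role.

\section{Symmetrizers at a turning point}\label{s:airy}
Symmetrizers remain a way to verify the damping hypothesis. We therefore
revisit the setting of \cite[\S6]{Z}, which is a family of equations
$u'=G(x,\nu,\eps)u+f$ on the line. Here $1/\eps$ is the size of the frequency,
and the remaining parameters $\nu$ range over a compact set. A
{\it symmetrizer} is a uniformly bounded Hermitian matrix $S(x,\nu,\eps)$ with
\begin{equation}\label{symm}
S'+SG+G^*S\ge\theta\,\Id
\end{equation}
for a uniform $\theta>0$.

It is assumed in \cite{Z} that $G$ has been decomposed into scalar blocks
$\eps^{-1}g_0+g_1$ and $2\times2$ blocks
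\begin{equation}\label{2block}
\frac{ib}{\eps}N+B,\qquad N=\begin{pmatrix}0&1\\a&0\end{pmatrix},
\end{equation}
with $a$, $b$, $B$ real and $b$ bounded away from zero. The coefficients are
smooth, and converge as $x\to\pm\infty$ with $x$-derivatives tending to zero.
They are continuous in $(\nu,\eps)$, up to $\eps=0$, in the norm of
$C_b^1(\R)$. Where $a\ge0$, put
\[
h_\pm=B_{21}+aB_{12}\pm\sqrt a\,\tr B .
\]
We assume the following, with $a$, $B$ and $g_1$ evaluated at $\eps=0$.
\begin{itemize}
\item[(T1)] In a scalar block, either $\re g_0$ is bounded away from zero, or
$\re g_0\equiv0$ and the limits $\re g_1(\pm\infty)$ are nonzero and of the
same sign.
\item[(T2)] In a block \eqref{2block}, $a$ has exactly one zero
$x_*\in[-\infty,+\infty]$, and $B_{21}(x_*)\neq0$.
\item[(T3)] At each end of the line at which $a$ has a positive limit, the
limits of $h_+$ and $h_-$ are nonzero and have the sign of $B_{21}(x_*)$.
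\end{itemize}
These follow from the hypotheses of \cite[Theorem 6.2]{Z}. Condition (T1) is
consistent splitting for the scalar blocks, and (T2) is contained in the
turning-point and block structure assumptions. Where $a>0$, the eigenvalues of
\eqref{2block} have real parts $\pm h_\pm/(2\sqrt a)+O(\eps)$. So (T3) says
that there is a spectral gap at infinity, and that each mode has the same sign
there as near $x_*$. This is the augmented consistent splitting condition of
\cite{Z}.

\begin{theorem}\label{airythm}
Under {\rm(T1)--(T3)}, there is a smooth family of symmetrizers for all
sufficiently small $\eps>0$.
\end{theorem}

\begin{proof}
Inequality \eqref{symm} is preserved by direct sums and by partitions of unity
in $\nu$. It is thus enough to treat one block, for $(\nu,\eps)$ near a point
$(\nu_0,0)$.

For a scalar block, (T1) provides a sign $\iota=\pm1$ such that $\iota\re G$ is
uniformly bounded below, and uniformly positive outside a compact interval.
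Take $S=\iota e^{\iota\Phi}$, with $\Phi'\ge0$ compactly supported and large on
that interval. The left side of \eqref{symm} is then
$e^{\iota\Phi}(\Phi'+2\iota\re G)$, which is uniformly positive.

Consider now a block \eqref{2block}, with coefficients evaluated at first at
$(\nu_0,0)$. Conjugating by $\diag(1,-1)$ if necessary, we may suppose that
$B_{21}(x_*)>0$. By (T2)--(T3), the set where $a>0$ and $\min h_\pm\le0$ is a
compact subset of $\{x\in\R:a>0\}$. Choose
$0\le\varphi\in C_c^\infty(\{a>0\})$ so large on this set that
$\sqrt a\,\varphi+h_\pm>0$ wherever $a>0$. Then $\Phi(x)=\int_{x_*}^x\varphi$
is bounded and vanishes on a neighborhood of $\{a\le0\}$ in
$[-\infty,+\infty]$. Define
\[
p=\cosh\Phi,\qquad q=\frac{\sinh\Phi}{\sqrt a},\qquad
S_0=\begin{pmatrix}aq&p\\p&q\end{pmatrix},\qquad
D=S_0'+S_0B+B^TS_0,
\]
with $q=0$ where $\Phi=0$.

Let $K=\diag(-a,1)$. We claim that at each $x\in[-\infty,+\infty]$ there is
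$k\in\R$ with $D+kK>0$. If $a<0$, then $K>0$ and any large $k$ works. If $a=0$,
then $D_{11}=2B_{21}>0$ and again any large $k$ works. If $a>0$, use the basis
$e_\pm=(1,\pm\sqrt a)^T$. We have $S_0e_\pm=e^{\pm\Phi}(\pm\sqrt a,1)^T$ and
\[
e_\pm^TS_0'e_\pm=2\sqrt a\,(\sqrt a\,q\pm p)'=2\sqrt a\,\varphi\,e^{\pm\Phi},
\quad\text{so that}\quad
e_\pm^TDe_\pm=2e^{\pm\Phi}\big(\sqrt a\,\varphi+h_\pm\big)>0 .
\]
Since $e_\pm^TKe_\pm=0$ and $e_+^TKe_-=-2a\neq0$, we may choose $k$ to cancel
the off-diagonal entry of $D$ in this basis. This proves the claim. The
condition $D+kK>0$ is open in $x$ and convex in $k$. A partition of unity on
$[-\infty,+\infty]$ therefore gives a smooth function $k(x)$, constant near
each end, with $D+kK\ge2\theta\,\Id$ for some $\theta>0$.

Keep $p$, $q$, $k$ fixed, let $a$ and $b$ take their values at $(\nu,\eps)$,
and set
\begin{equation}\label{formula}
S=\begin{pmatrix}aq&p\\p&q\end{pmatrix}
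+\frac{i\eps k}{2b}\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
The product of the first matrix with $N$ is real and symmetric, so the terms of
order $1/\eps$ in $SG+G^*S$ cancel exactly. The product of the second term with
$ibN/\eps$ is $kK/2$. Hence $S'+SG+G^*S$ converges to $D+kK$, uniformly in $x$,
as $(\nu,\eps)\to(\nu_0,0)$. This gives \eqref{symm}.
\end{proof}

\begin{remark}
Where $\Phi=0$, \eqref{formula} is Kreiss' glancing symmetrizer \cite{K}, which
is used near $x_*$ in \cite{Z}. The factors $e^{\pm\Phi}$ are Goodman weights,
and the choice of $k$ is the $2\times2$ case of Finsler's lemma \cite{F}.
Combining them in one formula removes the need for exponential dichotomies and
for matching between regions. We did not use the Airy condition
$a'(x_*)\ne0$, so degenerate turning points satisfying (T2)--(T3) are covered
as well.
\end{remark}

\section{Discussion and open problems}\label{s:disc}
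Hypothesis (ii) could be dropped because the damping estimate is available for
every weight $e^{-\kappa t}$ with $\kappa\ge0$. Causality is free for large
$\kappa$, and Lemma \ref{keylem} carries it down to negative $\kappa$. Unstable
modes of bounded frequency do no harm, since they are accounted for by the term
$\|v\|^2$ at every step.

\subsection{Open problems}
We have treated only smooth profiles. Lemma \ref{keylem} makes no reference to
the spatial domain, and applies to a profile with a subshock whenever
$(D_\kappa)$ and \eqref{test} are available. An analog of Theorem
\ref{equivthm} in that case would have to account for reflected and glancing
rays, and we do not have one. Likewise, Lemma \ref{egorov} relies on
\eqref{A3}, and it would be interesting to know which crossings of eigenvalues
can be allowed in Theorem \ref{equivthm}.

\end{document}
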